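\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathbb{E}}

\title{As Wide as Needed:\\ Online Flow Time Scheduling with Concave Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallelizable jobs arrive over time at a pool of processors, and a job that holds $x$ processors advances at rate $\Gamma(x)$, for a concave speedup curve $\Gamma$. The goal is to minimize total flow time. Without extra speed, competitive algorithms were known only for special curves. Even for $\Gamma(x)=\min\{x,x^\alpha\}$ the best ratio was $O(4^{1/(1-\alpha)}\log P)$, where $P$ is the ratio of the largest to the smallest job size.

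We give one deterministic algorithm that is $O(\log\min\{P,n\})$-competitive on $n$ jobs for \emph{every} concave curve. The constant is absolute, and the algorithm does not need to know the curve. The dependence on $P$ is optimal, even for randomized algorithms, for each curve that is linear up to one processor and sublinear beyond.

For pure power laws $\Gamma(x)=x^\alpha$, we show that the policy heSRPT, whose online analysis was open, is $3/(1-\alpha)$-competitive. We also show that every algorithm has a ratio polynomial in $1/(1-\alpha)$, although ratio $1$ is attainable at $\alpha=1$.
\end{abstract}

\section{Introduction}

We study the online minimization of total flow time when a job can use several of $m$ processors at once. The benefit of parallelism is described by a nondecreasing concave \emph{speedup curve} $\Gamma$, common to all jobs. Two extreme cases are classical, and \emph{Shortest Remaining Processing Time (SRPT)} solves both. For $\Gamma(x)=x$ it is optimal~\cite{Sch68}. For $\Gamma(x)=\min\{x,1\}$, which models identical machines, it attains the optimal competitive ratio $\Theta(\log\min\{P,n/m\})$~\cite{LR07}.

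In both cases it is clear how many jobs should run together: one in the first, and $m$ in the second. For other curves this number is the main difficulty. Running few jobs favors the short ones but uses the processors inefficiently. Running many jobs raises the throughput but spends it on long jobs.

Earlier work resolves this conflict in special cases. Im, Moseley, Pruhs, and Torng~\cite{IMPT16} obtain the ratio $O(4^{1/(1-\alpha)}\log P)$ for $\Gamma(x)=\min\{x,x^\alpha\}$. Vaze and Nair~\cite{VN21} obtain a ratio depending only on $\alpha$ for $\Gamma(x)=x^\alpha$. Harchol-Balter~\cite{HB21} lists general concave curves as an open problem, and Li, Ju, Eryilmaz, and Shroff~\cite{LJES25} recently solved it when all jobs are present at time $0$. What can be guaranteed for a general curve when jobs arrive online? We show that a logarithmic ratio is always possible.

\begin{theorem}[Algorithm for Concave Speedup]\label{thm:main}
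There is a deterministic online algorithm whose competitive ratio for total flow time is at most
\[
\min\{108+3\ln P,\ 25+6\ln n\}
\]
for every concave speedup curve and every $m$. It uses no speed augmentation and is not given $\Gamma$, $P$, or $n$.
\end{theorem}

The algorithm, which we call Wide SRPT, changes its allocation only $O(n)$ times.

\paragraph{Wide SRPT (informal).}
Sort the remaining sizes as $q_1\le q_2\le\cdots$, and call $\max_i(q_1+\dots+q_i)/q_i$ the \emph{width} of the queue. If the width is about $k$, divide the processors equally among the $k$ shortest jobs.

\medskip
Identical machines already show that Theorem~\ref{thm:main} is tight in the worst case over curves. In the usual model, where a fraction of a processor means time sharing, it is tight for each curve separately. This covers Amdahl's law and the curves of~\cite{IMPT16}, however close to linear they are.

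\begin{theorem}[Lower Bound]\label{thm:lb}
Let $m\ge2$ be an integer, and let $\Gamma$ be a concave curve with $\Gamma(x)=x$ for $x\le1$ and $\Gamma(x)<x$ for $x>1$. Every randomized algorithm has competitive ratio $\Omega(\log P)$, with a constant independent of $\Gamma$ and $m$.
\end{theorem}

The pure power laws $x^\alpha$ lie outside Theorem~\ref{thm:lb}. Berg, Vesilo, and Harchol-Balter~\cite{BVH20} found the optimal policy for them in the absence of arrivals, called heSRPT, and proposed it as an online heuristic. Vaze and Nair~\cite{VN21} left its online analysis open and analyzed a different policy, with ratio $345$ at $\alpha=1/2$. The next theorem gives ratio $6$ there.

\begin{theorem}[Power Laws]\label{thm:power}
Let $\Gamma(x)=x^\alpha$ with $0<\alpha<1$, and let $\delta=1-\alpha$.
\begin{enumerate}
\item[(a)] heSRPT is $3/\delta$-competitive.
\item[(b)] As $\delta\to0$, every randomized algorithm has competitive ratio $\Omega\bigl((\delta\ln^2(1/\delta))^{-1/3}\bigr)$.
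\end{enumerate}
\end{theorem}

We do not close the gap between the exponents in (a) and (b), and we prove no lower bound for other strictly concave curves such as $\ln(1+x)$.

Theorem~\ref{thm:main} needs the curve to be common to all jobs: two different curves can force ratio $\Omega(P)$. The result of~\cite{IMPT16} does allow each job its own exponent $\alpha_j\le\alpha$. In that setting we reduce the factor $4^{1/(1-\alpha)}$ to $O(1/(1-\alpha)^2)$. Both statements are proved in Appendix~\ref{app}.

\subsection{Technical Overview}

The analysis of SRPT on identical machines~\cite{LR07} compares the two schedules on the volume of jobs below a size threshold $x$. Once SRPT has $m$ such jobs, it works on them as fast as any schedule can, so it never lags by more than $O(mx)$. A general curve has no such saturation point. However many jobs we run, the optimum may run more and gain on us. Thus we must charge the lag to the flow time that the optimum paid to create it. Charging each threshold separately would count that flow time many times over.

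\medskip\noindent\textbf{One excess for all thresholds.}
For each integer $\ell$, we measure by how much our lag exceeds $\ell x$, maximized over all $x$. We call this the \emph{excess at level $\ell$}. In computing the lag we truncate the optimum's jobs at size $x$, which makes its volume concave in $x$. This concavity forces the maximizing threshold to lie above every job that Wide SRPT runs. Hence each positive excess benefits from our whole throughput. Weighting the levels by inverse marginal throughputs then shows that the time integral of the width is at most $3\,\OPT$.

\medskip\noindent\textbf{From width to flow time.}
A queue of width $K$ has $O(K)$ jobs in each factor-two range of sizes, and this is the only source of the logarithm. A second potential accounts for jobs that are nearly finished.

\medskip\noindent\textbf{Power laws.}
Here one can always gain throughput by holding more jobs, so an algorithm that has fallen behind can always catch up. For the lower bound we construct a heavy-tailed random stream on which catching up is very expensive.

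\subsection{Related Work}

Edmonds~\cite{Edm00} and Edmonds and Pruhs~\cite{EP12} allow arbitrary job-dependent curves and unknown sizes, but give the algorithm faster processors. With speed $1+\varepsilon$, the policy LAPS of~\cite{EP12} is $O_\varepsilon(1)$-competitive. At unit speed, the closest work to ours is~\cite{IMPT16}, which also proves an $\Omega(\log P)$ lower bound for its curves. Our proof of Theorem~\ref{thm:lb} adapts the phase constructions of~\cite{LR07,IMPT16}, repeating each gadget until its effect no longer depends on the curve. Under stochastic assumptions, equal sharing is optimal for unknown exponential sizes~\cite{BDH17}, and optimal policies are known in a mean-field limit~\cite{LHB26}.

Several of our tools have precedents. Weights given by marginal costs, and the form of the potential for heSRPT, come from speed scaling~\cite{BCP09}. Lemma~\ref{lem:count} is a truncated form of a known identity between queue length and remaining work~\cite{SGH20}. Excesses of nested job sets, with sizes reduced only on the side of the benchmark, are used for a single machine in~\cite{GKLSY26}, there inside a covering LP. Ending a lower bound with a long stream of unit jobs is standard~\cite{MPT94}. All proofs below are self-contained.

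\subsection{Preliminaries and Notation}

A \emph{curve} is a continuous, concave, nondecreasing function $\Gamma$ on $[0,m]$ with $\Gamma(0)=0<\Gamma(m)$. There are $n$ jobs. Job $j$ is revealed at its release time $r_j$, together with its size $p_j>0$, and $P=p_{\max}/p_{\min}$. A schedule gives the active jobs measurable allocations $x_j(t)\ge0$ with $\sum_jx_j(t)\le m$. The remaining size of $j$ falls at rate $\Gamma(x_j(t))$ until it reaches $0$ at time $C_j$. The flow time of $j$ is $F_j=C_j-r_j$. Randomized algorithms face an oblivious adversary.

Let $a(t)$ be the algorithm's number of active jobs, so that $\ALG=\sum_jF_j=\int a(t)\,dt$. In the upper bounds we fix an arbitrary schedule that completes all jobs, call it \emph{the optimum}, and mark its quantities with a star. Thus $\OPT=\int a^*(t)\,dt$. We often omit $t$, and write a dot for a time derivative.

Define the \emph{throughput} $\phi(k)=k\,\Gamma(m/k)$ for $k\ge1$, and $\phi(0)=0$.

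\begin{observation}\label{obs:phi}
Any $k$ jobs are processed at total rate at most $\phi(k)$. On the nonnegative integers, $\phi$ is nondecreasing and concave, so $k/\phi(k)$ is nondecreasing. Moreover, $\OPT\ge\sum_jp_j/\phi(1)$.
\end{observation}

\begin{proof}
The first claim is Jensen's inequality. Since $\Gamma(x)/x$ is nonincreasing, $\phi$ is nondecreasing. It is concave on $[1,\infty)$ as the perspective of a concave function, and $\phi(2)\le2\phi(1)$ as $\Gamma$ is nondecreasing. Finally, no job runs faster than $\phi(1)$.
\end{proof}

\subsection{Paper Organization}

Section~\ref{sec:alg} defines Wide SRPT. Section~\ref{sec:excess} bounds its width, and Section~\ref{sec:flow} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:lb} and~\ref{sec:power} prove Theorems~\ref{thm:lb} and~\ref{thm:power}.

\section{Wide SRPT}\label{sec:alg}

At a given time, let $q_1\le\dots\le q_a$ be the remaining sizes of the active jobs, with ties broken consistently. Let $W(x)=\sum_{i:\,q_i\le x}q_i$.

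\begin{defn}[Width]
The \emph{width} of a nonempty queue is
\[
K=\max_{1\le i\le a}\frac{q_1+\dots+q_i}{q_i}=\max_{x>0}\frac{W(x)}{x}.
\]
\end{defn}

\paragraph{Algorithm.}
Let $k=\max\{1,\lceil K\rceil-1\}$. Give $m/k$ processors to each of the $k$ shortest active jobs.

\medskip
For an empty queue we set $K=k=0$. At all times $k\le K\le\min\{a,2k\}$, and $k<K$ whenever $K>1$.

\subsection{Properties of Wide SRPT}

\begin{observation}\label{obs:events}
The schedule is well defined, and its allocation changes $O(n)$ times.
\end{observation}

\begin{proof}
Running a prefix of the sorted queue at a common rate preserves the order and increases no ratio $q_h/q_i$ with $h<i$. So between arrivals $K$ is nonincreasing, and it is continuous except at completions. An arrival adds at most $1$ to each $W(x)/x$, and hence to $\lceil K\rceil$. Thus $k$ is a right-continuous step function with $O(n)$ steps. The allocation changes only at these steps, at arrivals, and at completions.
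\end{proof}

\begin{lemma}[Counting]\label{lem:count}
For $0<x\le y$, a queue of width $K$ has at most $K(1+\ln(y/x))$ jobs with remaining size in $[x,y]$.
\end{lemma}

\begin{proof}
Each $q\in[x,y]$ satisfies $1=q/y+\int_q^y q\,z^{-2}dz$. Summing over these jobs bounds their number by $W(y)/y+\int_x^yW(z)z^{-2}dz$. Now use $W(z)\le Kz$.
\end{proof}

\section{The Excess Lemmas}\label{sec:excess}

This section shows that $\int K\,dt\le3\,\OPT$.

\begin{defn}[Excess]
Let $Z(x)=\sum_j\min\{q_j^*,x\}$, where $q_j^*$ ranges over the remaining sizes of the optimum's active jobs. For an integer $\ell\ge1$, the \emph{excess at level $\ell$} is
\[
\ex_\ell=\max_{x\ge0}\bigl(W(x)-Z(x)-\ell x\bigr).
\]
\end{defn}

Note that $Z(x)/x$ is nonincreasing and at most $a^*$. Since $W$ is a step function and $Z(x)+\ell x$ is increasing,
\begin{equation}\label{eq:ex}
\ex_\ell=\max\{0,f_1,\dots,f_a\},\qquad\text{where } f_i=q_1+\dots+q_i-Z(q_i)-\ell q_i .
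\end{equation}
The next lemma is the reason for our choice of $k$.

\begin{lemma}[Location of the Excess]\label{lem:location}
If $\ex_\ell>0$, then $k\ge\ell$, and every index $i$ with $f_i=\ex_\ell$ satisfies $i>k$.
\end{lemma}

\begin{proof}
Some $x$ has $W(x)>\ell x$, so $K>\ell\ge1$. This gives $\ell\le k<K$. Let $h$ be an index that attains the width. Then $h\ge K>k$. Consider any $i\le k$ with $f_i>0$. Since $q_1+\dots+q_i\le kq_i$ and $q_i\le q_h$,
\[
0<\frac{f_i}{q_i}\le k-\frac{Z(q_i)}{q_i}-\ell<K-\frac{Z(q_h)}{q_h}-\ell=\frac{f_h}{q_h}.
\]
Hence $f_h>f_i$.
\end{proof}

\begin{lemma}[Drift of the Excess]\label{lem:drift}
The function $\ex_\ell(t)$ is Lipschitz between arrivals and does not increase at an arrival. For almost every $t$, its derivative is $0$ if $\ex_\ell=0$, and at most $\phi(a^*)-\phi(k)$ otherwise.
\end{lemma}

\begin{proof}
An arrival of size $p$ adds $\min\{p,x\}$ to $Z(x)$, and no more than that to $W(x)$. Between arrivals each $f_i$ is Lipschitz, and it tends to $0$ when its job completes. So $\ex_\ell$ is Lipschitz by~\eqref{eq:ex}.

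Consider a time at which no job arrives or completes, the algorithm's allocation does not change, and all these functions are differentiable. Then $\ex_\ell$ has the same derivative as any term attaining the maximum in~\eqref{eq:ex}. This settles the case $\ex_\ell=0$. Otherwise the term is some $f_i$ with $i>k$, by Lemma~\ref{lem:location}. Thus $q_i$ is locally constant and $q_1+\dots+q_i$ falls at rate $\phi(k)$, while $Z(q_i)$ falls at rate at most $\phi(a^*)$.
\end{proof}

\begin{lemma}[Total Width]\label{lem:width}
It holds that $\int K\,dt\le3\,\OPT$.
\end{lemma}

\begin{proof}
The excess is nonincreasing in $\ell$. So the levels with positive excess at time $t$ are $1,\dots,g$ for some $g=g(t)\ge0$, and $g\le k$ by Lemma~\ref{lem:location}. We first show that $\int g\,dt\le\OPT$.

Let $s_\ell=\phi(\ell)-\phi(\ell-1)$, so that $s_1\ge s_2\ge\dots\ge0$. If $s_\ell=0$, then $\phi(\ell)$ is the maximum of $\phi$. In that case Lemmas~\ref{lem:location} and~\ref{lem:drift} show that $\ex_\ell$ never increases, so it is always $0$. With the convention $1/s_0=0$, define
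\[
\Phi=\sum_{1\le\ell\le n:\ s_\ell>0}\Bigl(\frac1{s_\ell}-\frac1{s_{\ell-1}}\Bigr)\ex_\ell .
\]
The coefficients are nonnegative. Hence $\Phi$ starts at $0$, stays nonnegative, and never jumps up. If $g\ge1$, the coefficients of the positive excesses sum to $1/s_g$, and almost everywhere
\[
\dot\Phi\le\frac{\phi(a^*)-\phi(k)}{s_g}\le\frac{\phi(a^*)-\phi(g)}{s_g}\le a^*-g .
\]
The last step is concavity: $\phi(y)\le\phi(g)+s_g(y-g)$ for every integer $y\ge0$. If $g=0$, then $\dot\Phi=0\le a^*-g$ as well. Integrating gives $\int g\,dt\le\OPT$.

Since $\ex_{g+1}=0$, every $x$ satisfies $W(x)\le Z(x)+(g+1)x\le(a^*+g+1)x$. So $K\le a^*+g+1$. Finally, $K=0$ unless the algorithm is busy, and it is busy for a total time of at most $\sum_jp_j/\phi(1)\le\OPT$.
\end{proof}

\section{From Width to Flow Time}\label{sec:flow}

Lemmas~\ref{lem:count} and~\ref{lem:width} account for all jobs whose remaining size is not too small. We now handle the others.

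\subsection{Nearly Finished Jobs}

Fix $\theta\in(0,p_{\max}]$. Call an active job \emph{small} if its remaining size is at most $\theta$, and let $u(t)$ be the number of small jobs. Each job $j$ becomes small exactly once, either on arrival or through processing. Let $u_j$ be the number of small jobs just after this happens. Write $c_h=h/\phi(h)$, so that a running job advances at rate $1/c_k$. Let
\[
J_\theta=\theta\sum_jc_{u_j}.
\]

\begin{lemma}\label{lem:small}
It holds that $\int u\,dt\le2\int k\,dt+16J_\theta$.
\end{lemma}

\begin{proof}
Let $N(y)$ count the small jobs with $\sqrt{\theta q_i}>y$, and define
\[
\Psi=\sum_{i=1}^uc_{u+1-i}\sqrt{\theta q_i}=\int_0^\theta\bigl(c_1+\dots+c_{N(y)}\bigr)\,dy .
\]
When $j$ becomes small, it raises each $N(y)$ by at most one, to a value of at most $u_j$. As $c_h$ is nondecreasing, this adds at most $\theta c_{u_j}$ to $\Psi$. At all other times $\Psi$ is continuous and nonincreasing. Therefore $\int(-\dot\Psi)\,dt\le J_\theta$, and it suffices to show that $u\le-16\dot\Psi$ whenever $u>2k$.

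In that case all running jobs are small. Each $i\le k$ has $c_{u+1-i}\ge u/(2\phi(u))$ and $\sqrt{\theta/q_i}\ge v$, where $v=\sqrt{\theta/q_k}\ge1$. Hence
\[
-\dot\Psi=\sum_{i=1}^kc_{u+1-i}\,\frac{\phi(k)}{2k}\sqrt{\frac{\theta}{q_i}}\ \ge\ \frac{u\,\phi(k)}{4\,\phi(u)}\,v\ \ge\ \frac{kv}4 ,
\]
where the last step is $c_u\ge c_k$. On the other hand, Lemma~\ref{lem:count} applied to $[q_k,\theta]$ gives
\[
u\le k+K(1+2\ln v)\le k+2k(2v-1)\le4kv .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:count} gives $a\le u+K(1+\ln(p_{\max}/\theta))$. By Lemmas~\ref{lem:width} and~\ref{lem:small} and $k\le K$,
\begin{equation}\label{eq:master}
\ALG\le\bigl(9+3\ln(p_{\max}/\theta)\bigr)\OPT+16J_\theta .
\end{equation}
First take $\theta=p_{\max}/n^2$. Then $J_\theta\le\theta nc_n\le p_{\max}/\phi(1)\le\OPT$, and the ratio is at most $25+6\ln n$.

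Next take $\theta$ uniformly at random in $[p_{\min}/2,p_{\min})$. Now every job $j$ becomes small through processing. Let $k_j(\theta)$ be the value of $k$ just before it does. At that point every waiting job is at least as long as $j$, and hence longer than $\theta$. So $u_j\le k_j(\theta)$. Since $j$ advances at rate $1/c_k$, the integral $\int c_{k_j(\theta)}\,d\theta$ is at most the total time for which $j$ runs. These times sum to $\int k\,dt$, so
\[
\EX[J_\theta]\le p_{\min}\cdot\frac{2}{p_{\min}}\int k\,dt\le6\,\OPT .
\]
For some $\theta$ in this range, \eqref{eq:master} therefore gives the ratio $105+3\ln(2P)\le108+3\ln P$.
\end{proof}

\section{Randomized Lower Bound}\label{sec:lb}

\paragraph{Intuition for the Lower Bound.}
We release a few big jobs and a full load of unit jobs, followed by a pause. The algorithm cannot let unit jobs pile up, because the pause might never come. So it reaches the pause with the big jobs almost untouched. It must then leave them unfinished or run them inefficiently. Either choice creates a backlog, which we can accumulate at $\Omega(\log P)$ scales.

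\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For an integer $L\ge1$, we prove the lower bound $L/48$ with sizes in $[1,3\cdot4^L]$. The construction depends only on expectations over the algorithm's coins, so it produces a fixed instance. Quantities at an integer time are measured before the releases at that time. A \emph{stream} releases $m$ unit jobs at each integer time. No schedule does more than $m$ units of work per unit of time.

\paragraph{Step 1: Rounds.}
Let $b=\lfloor m/2\rfloor$. A \emph{round of scale $H$} lasts $4H$ time units. It begins by releasing $b$ \emph{big} jobs, each of size $mH/b\le3H$. A stream runs for the first $3H$ time units, and the last $H$ form a \emph{pause} without releases. The round releases $4mH$ work in total.

An offline schedule can finish this work within the round. It gives $m/(4b)\le1$ processors to each big job. It runs the batches of $m$ unit jobs one after another, with $3/4$ of a processor per job.

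Let $U$ be the algorithm's expected remaining volume of the round's unit jobs when the pause is due. If $U\ge mH/8$, we cancel the pause and end the instance with a very long stream. Throughout it, the expected volume of unit jobs, and hence their expected number, is at least $mH/8$. An offline schedule that postpones this round's big jobs has at most $2m$ active jobs during the stream. As the stream grows, we obtain the lower bound $H/16$. All our scales satisfy $H\ge2^{L+1}$, so this suffices. From now on assume $U<mH/8$ in every round.

\paragraph{Step 2: Phases.}
A \emph{phase of scale $H$} repeats rounds of scale $H$. Let $V_H(t)$ be the expected remaining volume of all jobs released since this phase began. The phase stops after the first round that ends with $V_H\ge mH/8$.

We show that this happens eventually. The function $\psi(x)=x-\Gamma(x)$ is convex and nondecreasing, and $\psi(3/2)>0$. A round releases $m$ times its length in work, so it raises $V_H$ by at least $\EX\int\sum_j\psi(x_j)\,dt$, integrated over the round. Suppose that it ends with $V_H<mH/8$. Before the pause its unit jobs receive $3mH-U$ expected work, so its big jobs receive at most $U<mH/8$. Hence the big jobs receive at least $3mH/4$ expected work during the pause. Their allocation, averaged over the $b$ jobs, the pause, and the coins, is at least $3m/(4b)\ge3/2$. By Jensen's inequality, the round raises $V_H$ by at least $bH\psi(3/2)$. So the phase is finite.

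\paragraph{Step 3: Conclusion.}
Run $L$ phases, of scales $H=2^{2L},2^{2L-1},\dots,2^{L+1}$, and then a very long stream. In any interval that starts at the end of a phase, the instance releases at least as much work as can be processed. So throughout the final stream, $V_H\ge mH/8$ for all $L$ scales.

Every job counted in $V_H$ has size at most $3H$. A job of size $p$ therefore contributes at most $\sum_{H:\,3H\ge p}p/(3H)\le2$ to $\sum_HV_H/(3H)$. Hence $\EX[a(t)]\ge mL/48$ during the final stream. The offline schedule of Step~1 has only $m$ active jobs there.
\end{proof}

\section{Power Laws}\label{sec:power}

Let $\Gamma(x)=x^\alpha$ and $\delta=1-\alpha$. Rescaling time, we may assume $m=1$, so that $\phi(k)=k^\delta$.

\subsection{Analysis of heSRPT}

Let $d=1/\delta$. In this subsection we number the active jobs $1,\dots,a$ from \emph{longest to shortest} remaining size. The policy heSRPT~\cite{BVH20} gives job $i$ the allocation
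\[
x_i=(i/a)^d-((i-1)/a)^d .
\]
The rates $z_i=x_i^\alpha$ increase with $i$, so processing preserves the order. Let $w_i=(i^d-(i-1)^d)^\delta$ for $i\ge1$, and $w_i=0$ for $i\le0$. These weights are nondecreasing, and $w_iz_i=ax_i$.

\begin{lemma}\label{lem:shift}
For all integers $a\ge1$ and $h\ge0$, it holds that $\sum_{i=1}^aw_{i-h}z_i\ge a-2h$.
\end{lemma}

\begin{proof}
Since $\sum_iw_iz_i=a$, we must bound $\Delta=\sum_i(w_i-w_{i-h})z_i$ by $2h$. Using $z_i\le z_a$ and telescoping, we get $\Delta\le hw_az_a=hax_a\le h/\delta$.

Also, $w_i/i=(1-(1-1/i)^d)^\delta$ is nonincreasing, so $w_i-w_{i-h}\le hw_i/i$. This gives
\[
\Delta\le ha\sum_{i=1}^a\frac{x_i}{i}\le h\,a^{1-d}\int_0^a d\cdot y^{d-2}\,\mathrm{d}y=\frac h\alpha .
\]
One of $\alpha$ and $\delta$ is at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}(a)]
Let $N(y)$ and $N^*(y)$ count the active jobs of remaining size above $y$ in the two schedules, and define
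\[
\Phi=\int_0^\infty\ \sum_{i\le N(y)-N^*(y)}w_i\ \mathrm{d}y .
\]
Arrivals and completions leave $\Phi$ unchanged, so it is Lipschitz in time. Over a short interval without such events, apply the optimum's progress first and the algorithm's second, one job at a time.

Shortening a job of the optimum by $\varepsilon$ raises $N-N^*$ by one on an interval of length $\varepsilon$, to a value of at most $a$. So the optimum raises $\Phi$ at rate at most
\[
w_a\,\phi(a^*)\le a^\alpha(d\cdot a^*)^\delta\le\alpha a+a^*,
\]
by the weighted AM--GM inequality. Now shorten the algorithm's jobs in the order $a,a-1,\dots,1$. Just before job $i$ is shortened, $N-N^*\ge i-a^*$ on the interval that it vacates. So the algorithm lowers $\Phi$ at rate at least $\sum_iw_{i-a^*}z_i\ge a-2a^*$, by Lemma~\ref{lem:shift}. Altogether $\dot\Phi\le3a^*-\delta a$, and integration gives $\delta\,\ALG\le3\,\OPT$.
\end{proof}

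\subsection{A Stream with No Cheap Spare Capacity}

From now on $\delta$ is sufficiently small. Set
\[
\lambda=\ln(1/\delta),\qquad\beta=\delta/\alpha,\qquad Q=e^{1/\beta},\qquad\eta=2\beta\lambda\le\tfrac12,
\]
so that $Q^\eta=\delta^{-2}$. Let $p\in[1,Q]$ be random with $\Pr[p>y]=y^{\eta-1}$ for $1\le y<Q$.

A \emph{heavy stream} on $[T,T+S)$, where $S\ge Q$, has independent sizes $p_1,p_2,\dots$ distributed as $p$. Its release times are $r_1=T$ and $r_{j+1}=r_j+p_j$, as long as they are less than $T+S$. We call $[r_j,r_j+p_j)$ the \emph{slot} of job $j$. Running each job alone in its slot gives total flow time at most $S+Q$.

\begin{lemma}[Spare Capacity]\label{lem:heavy}
Run any online algorithm on a fixed set of jobs released before $T$, followed by a heavy stream. Fix $\tau\in(T,T+S)$. Let $X$ be the total allocation of the earlier jobs, integrated over $[T,\tau]$. Then
\[
\EX[X]=O\bigl(Q\,\EX[a(\tau)]+\delta^2\lambda\,\EX[\ALG]+\delta^2S\bigr).
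\]
\end{lemma}

\begin{proof}
Price the processor at $\pi(t)=p_i^{-\beta}\in[1/e,1]$ during the slot of job $i$. That slot is then worth $p_i^{1-\beta}$. We show that a stream job consumes almost the worth of its own slot.

Let $I_j$ be the set of later jobs released while stream job $j$ is active. If $j$ completes by time $\tau$, it runs only in its own slot and in those of $I_j$. H\"older's inequality over these slots gives
\[
p_j=\int x_j^\alpha\le\Bigl(\int\pi x_j\Bigr)^\alpha\Bigl(\int\pi^{-1/\beta}\Bigr)^\delta
=\Bigl(\int\pi x_j\Bigr)^\alpha\Bigl(p_j^2+\sum_{i\in I_j}p_i^2\Bigr)^\delta .
\]
Since $1/\alpha=1+\beta$ and $(1+\sum_iy_i)^{-\beta}\ge1-\beta\sum_i\ln(1+y_i)$ for $y_i\ge0$, we obtain
\[
\int\pi x_j\ge p_j^{1-\beta}-\sigma_j,\qquad\text{where }
\sigma_j=\begin{cases}
\beta p_j\sum_{i\in I_j}\ln(1+p_i^2/p_j^2)&\text{if }p_j^\eta\ge2,\\
p_j&\text{otherwise.}
\end{cases}
\]
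The interval $[T,\tau]$ is worth at most $\sum_{j:\,r_j<\tau}p_j^{1-\beta}$, and each job unfinished at $\tau$ contributes at most $Q$ to this sum. Subtracting what the completed stream jobs consume yields
\begin{equation}\label{eq:price}
X/e\le Q\,a(\tau)+\sum_j\sigma_j .
\end{equation}

To bound the last sum, note that for $y\in[1,Q]$,
\[
\EX\min\{p,y\}=1+\frac{y^\eta-1}{\eta},\qquad
y\,\EX\ln\Bigl(1+\frac{p^2}{y^2}\Bigr)\le y\int_0^\infty\frac{2z^\eta}{z^2+y^2}\,dz\le6y^\eta .
\]
If $y^\eta\ge2$, the first quantity is at least $y^\eta/(2\eta)$, so the second is at most $12\eta$ times the first. For $i>j$, the size $p_j$ and the event $i\in I_j$ are determined by the coins and by $p_1,\dots,p_{i-1}$. They are therefore independent of $p_i$, and
\[
\EX\sum_{j:\,p_j^\eta\ge2}\sigma_j\le12\beta\eta\ \EX\sum_j\sum_{i\in I_j}\min\{p_i,p_j\}.
\]
The inner sum is at most $F_j$. Indeed, $j$ is active throughout its own slot and throughout every slot of $I_j$ but the last, and the last term is at most $p_j$. So these jobs contribute $O(\delta^2\lambda)\,\EX[\ALG]$.

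For the other jobs, $\EX[p\cdot\mathbf 1(p^\eta<2)]\le\EX\min\{p,2^{1/\eta}\}\le2/\eta$, whereas $\EX[p]\ge Q^\eta/(2\eta)$. By Wald's identity they contribute at most $4\delta^2\,\EX\sum_jp_j\le8\delta^2S$. Substituting both bounds into~\eqref{eq:price} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}(b)}

\begin{proof}
Suppose that some algorithm is $R$-competitive for $R=c\,(\delta\lambda^2)^{-1/3}$, where $c>0$ is a small absolute constant. Let $M=\lceil10R\lambda\rceil$ and $B=\lceil27RM\rceil$. For small $\delta$ we have $R\ge1$, $B=O(R^2\lambda)$, and $B\le1/\delta$. Let $T$ be a multiple of $B$ that will tend to infinity.

\paragraph{Step 1: The algorithm falls behind.}
At time $0$, release $M$ big jobs of size
\[
H=\frac{T(1-B^{-\delta})}{M}\le\frac{T\delta\lambda}{M}\le\frac{\delta T}{10R}.
\]
Also release one unit job at each of the times $0,1,\dots,T-B-1$.

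If nothing else arrives, one can run the unit jobs on arrival and finish the big jobs by time $2T$, at cost at most $3MT$. So the algorithm must satisfy $\EX\int_0^Ta\,dt\le3RMT\le BT/9$. Its total rate is at most $a^\delta$, so by Jensen's inequality its expected work by time $T$ is at most $T(B/9)^\delta$. Its expected remaining volume at time $T$ is therefore at least
\begin{equation}\label{eq:behind}
T\bigl(2-B^{-\delta}-(B/9)^\delta\bigr)-B=T\bigl(\delta\ln9-O(\delta^2\lambda^2)\bigr)-B\ge\delta T .
\end{equation}

A second schedule finishes everything by time $T$. It cuts $[0,T)$ into blocks of length $B$. In each block it first runs together the $B$ unit jobs of the previous block, if there is one, which takes time $B^\alpha$. It then spends $B-B^\alpha$ time on big jobs, one at a time, for a total of $MH$. It never has more than $2B+M$ active jobs, so its cost is at most $3BT$.

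\paragraph{Step 2: The algorithm must catch up.}
Append a heavy stream on $[T,T+S)$ with $S=BT$. By the second schedule, every realization has optimal cost at most $3S+S+Q\le5S$. So $\EX[\ALG]\le5RS$, and some $\tau\in(T,T+S)$ has $\EX[a(\tau)]\le5R$. For large $T$ all jobs have size at most $H$, so the expected remaining volume at time $\tau$ is at most $5RH\le\delta T/2$. By~\eqref{eq:behind}, the jobs of Step~1 receive at least $\delta T/2$ expected work during $[T,\tau]$.

\paragraph{Step 3: Conclusion.}
Distinguishing whether $x\ge2^{-1/\delta}$ shows that $x^\alpha\le2x+2^{-\alpha/\delta}\le2x+\delta^2$. So the work in Step~2 is at most $2X+\delta^2\ALG$. Lemma~\ref{lem:heavy} now gives
\[
\delta T/2\le O(QR+\delta^2\lambda RBT).
\]
Dividing by $\delta T$ and letting $T\to\infty$ yields $1/2\le O(\delta\lambda^2R^3)=O(c^3)$. This is false for small $c$.
\end{proof}

\appendix

\section{Jobs with Different Curves}\label{app}

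Here $m\ge2$ is an integer and each job $j$ has its own curve $\Gamma_j$.

\begin{lemma}
With the two curves $x$ and $\min\{x,1\}$, every randomized algorithm has competitive ratio at least $m/16$ on instances with $P\le3m$.
\end{lemma}

\begin{proof}
Use one round of Section~\ref{sec:lb} with $H=m$. Give the big jobs the curve $\min\{x,1\}$ and the unit jobs the curve $x$. If $U\ge mH/8$, we get the bound $H/16$ as before. Otherwise the big jobs receive less than $mH/8$ expected work before the pause, and at most $bH\le mH/2$ during it. After the round, release one unit job every $1/m$ time units for a very long time. The algorithm's expected volume stays at least $3mH/8$, so it has at least $m/8$ active jobs in expectation. The offline schedule has one.
\end{proof}

\begin{theorem}
Let $\Gamma_j(x)=\min\{x,x^{\alpha_j}\}$ with $0\le\alpha_j\le\alpha<1$, and let $\delta=1-\alpha$. Given $\alpha$, a deterministic algorithm is $O(\delta^{-2}\log(2P))$-competitive.
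\end{theorem}

\begin{proof}
We combine LAPS~\cite{EP12} with SRPT and adapt the potential of~\cite{IMPT16}. Rank the active jobs by arrival, giving the oldest rank $1$. Let $D=\lceil2/\delta\rceil$, $\kappa(i)=\min\{m,\lceil i/D\rceil\}$, and $k=\kappa(a)$. A job is \emph{eligible} if its rank exceeds $\min\{a,Dm\}-k$. The algorithm gives $m/k$ processors to each of the $k$ shortest eligible jobs. An eligible rank $i$ exceeds $(D-1)(k-1)$, so
\begin{equation}\label{eq:rank}
\kappa(i)\ge\max\{1,(1-\delta/2)(k-1)\}.
\end{equation}

\begin{claim}
It holds that $\int k\,dt\le9\,\OPT/\delta$.
\end{claim}

\begin{proof}
Let $q_j$ and $q_j^*$ be the remaining sizes of job $j$ in the two schedules. Summing over the algorithm's active jobs, define
\[
\Phi=\sum_j\frac{\max\{0,q_j-q_j^*\}}{\Gamma_j\bigl(m/\kappa(\mathrm{rank}_j)\bigr)} .
\]
An arrival adds a zero term and a completion only lowers ranks, so $\Phi$ never jumps up. The optimum raises $\Phi$ at rate at most
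\[
\sum_j\frac{\Gamma_j(x_j^*)}{\Gamma_j(m/k)}\le\sum_{j:\,x_j^*>0}\Bigl(1+\frac{\alpha kx_j^*}{m}\Bigr)\le a^*+\alpha k .
\]
At least $k-a^*$ running jobs are already complete in the optimum, and one of rank $i$ lowers $\Phi$ at rate at least $\kappa(i)/k$. By~\eqref{eq:rank}, these rates sum to at least $(1-\delta/2)k-1-a^*$. So $\dot\Phi\le3a^*-\delta k/2$ if $a^*\ge1$. If $a^*=0$, the optimum contributes nothing and~\eqref{eq:rank} gives $\dot\Phi\le-k/3$. In both cases $\dot\Phi\le3a^*-\delta k/3$, and the claim follows by integration.
\end{proof}

It remains to bound $a$. If $a\le Dm$, then $a\le Dk$. For the other case, define $W$, $Z$, and $K$ as before, and fix $x>0$.

When a job reaches size $x$ through processing, every job of size at most $x$ was ineligible or running. There are at most $Dm$ of those, so $W(x)\le Dmx$ at that moment. While more than $Dm$ jobs have size at most $x$, the algorithm runs $m$ of them at total rate $m$, and $Z(x)$ falls no faster. Arrivals do not increase $W(x)-Z(x)$. Hence $W(x)-Z(x)\le Dmx$ at all times, which gives $K\le Dm+a^*$.

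Jobs reach size $p_{\min}/2$ only through processing, so there are never more than $Dm$ jobs of at most that size. If $a>Dm$, then $k=m$, and Lemma~\ref{lem:count} gives
\[
a\le Dk+(Dk+a^*)(1+\ln(2P)).
\]
This inequality thus holds at all times. Integrating it and applying the claim proves the theorem.
\end{proof}

\end{document}
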